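\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\Lp}{\mathbb L}
\newcommand{\Sob}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{{\lfloor s\rfloor}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\ani}{\mathrm{ani}}
\newcommand{\risk}{R_n^{(p,q)}}
\newcommand{\mom}[2]{\left\|#1\right\|_{(#2)}}

\begin{document}

\title{A Short Proof of Adaptivity\\ for Density Estimation on the Unit Cube}
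\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertin, El Kolei and Klutchnikoff introduced two data-driven boundary kernel
estimators of a density on $[0,1]^d$. They showed that both are adaptive in
$\Lp_p$-norm over Sobolev-Slobodetskii classes, for every smoothness in the
isotropic case. We give a short proof of their four theorems, for the same
estimators. The stochastic error and its random majorant are compared through
their $p$-th powers, so that one leave-one-out moment bound replaces the
concentration inequalities for empirical processes. The argument needs the
density to be bounded only in $\Lp_p$. It therefore also covers the unbounded
members of these classes.

{\footnotesize
\medskip\noindent\textbf{Keywords.} Kernel density estimation, Boundary kernels,
Goldenshluger-Lepski method, Oracle inequality, Martingale differences.

\smallskip\noindent\textbf{AMS Subject Classification.} 62G05, 62G07, 62G20.\par}
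\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with an unknown density $f$ on
$\Delta_d=[0,1]^d$, and fix $p,q\in[1,\infty)$. We write $\|\cdot\|_p$ for the
norm of $\Lp_p(\Delta_d)$ and $\E$ for the expectation under $f$. The risk of an
estimator $\tilde f$ is
\[
  \risk(\tilde f,f)=\big(\E\|\tilde f-f\|_p^q\big)^{1/q}.
\]
The goal is to reach the minimax rate for this risk without knowing how smooth
$f$ is.

On $\R^d$, \citet{GL11a} achieved this with a bandwidth selection rule for
kernel estimators. Their proof rests on the uniform bounds for empirical
processes of \citet{GL11b}, and for $p\geq2$ their oracle inequalities assume
that $f$ is bounded. On the cube, the kernels must also be corrected near the
boundary. \citet{BEK}, hereafter BEK, constructed such kernels and tied their
order to the bandwidth. Their main result (Theorem~\ref{thm:iso} below) is that
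a single estimator attains the rate $n^{-s/(2s+d)}$ for every $s>0$, with no
logarithmic loss. They also treat anisotropic classes up to a prescribed
smoothness. Among later developments, \citet{BKLP} consider other domains and
dependent data, and \citet{BK26} study the pointwise risk on singular domains.

The hard step in BEK is to show that the stochastic error rarely exceeds its
majorant, which is itself random when $p>2$. They write the $\Lp_p$-norm as a
supremum over a dual ball, estimate its weak variance, and apply the inequality
of \citet{Bou02}. They then apply this inequality to the squared kernel, in
order to compare the random majorant with a deterministic one on a favourable
event, and they treat the complement of that event separately.

In this paper we avoid these steps by taking $p$-th powers. The $p$-th power of
the error and the random term in that of the majorant both have the form
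$\int|Y(t)|^r\D t$, where $Y(t)$ is a sum of independent variables. Deleting one
observation changes the integrand only on a small box. Hence the fluctuations of
these integrals are controlled by the moments of the real variables $Y(t)$
(Lemma~\ref{lem:loo}), and their means can be compared directly. The
fluctuation bound is the same for all $p\geq1$. The two other parts of the proof
are also shortened. One local polynomial approximation replaces the Taylor
expansions and the embedding theorems, and one hypercube of densities gives both
lower bounds.

The tools are classical. The martingale decomposition of a norm is due to
\citet{Yur74}, and \citet{Dev91} used bounded differences for the $\Lp_1$-error
of kernel estimators. Lemma~\ref{lem:loo} is a moment inequality of Efron-Stein
type \citep[see][]{BBLM}. That the $\Lp_p$-error fluctuates much less than its
mean is known from central limit theorems \citep{CH88}, and \citet{Mas09} bounds
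its moments by Banach space methods and Poissonization. The approximation
argument is that of \citet{BH70} and \citet{DS80}, and the lower bound uses the
method of \citet{Ass83}. The estimators and the statements are those of BEK, and
the deterministic comparison of estimators is that of Goldenshluger and Lepski.
Our contribution is the treatment of the error and its majorant in
Section~\ref{sec:majorant}, together with the weaker assumption on $f$ that it
allows. No result of BEK is used.

Section~\ref{sec:kernels} recalls the boundary kernels and bounds their bias.
Section~\ref{sec:procedures} describes the two procedures. The theorems are
stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{On boundary kernels}\label{sec:kernels}

\subsection{The estimators}

Let $\cW$ be the set of bounded measurable functions on $\R$ that vanish outside
$[0,1]$ and have integral $1$. We say that $w\in\cW$ has order $m$ if
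$\int w(u)u^j\D u=0$ for $1\leq j\leq m$. A vector $W\in\cW^d$ is identified
with the function $W(u)=\prod_iW_i(u_i)$. Thus
$1\leq\|W\|_r\leq\|W\|_\infty=\sup|W|$ for all $r\geq1$.

Products and quotients of vectors are taken coordinate by coordinate. For
$t\in\Delta_d$, let $\sigma(t)$ have $i$-th coordinate $1$ if $t_i>1/2$, and
$-1$ otherwise. For $h\in(0,1/2)^d$, put $V_h=\prod_ih_i$ and
\[
  \cK_{W,h}(t,x)=\frac1{V_h}W\Big(\sigma(t)\frac{t-x}{h}\Big),
  \qquad
  \tilde f_{W,h}(t)=\frac1n\sum_{j=1}^n\cK_{W,h}(t,X_j).
\]
The \emph{window} $\{t-\sigma(t)hu:u\in\Delta_d\}$ contains $t$ and lies in
$\Delta_d$. Therefore $\E\tilde f_{W,h}=K_{W,h}f$, where
\[
  K_{W,h}g(t)=\int_{\Delta_d}W(u)\,g(t-\sigma(t)hu)\D u .
\]
If every $W_i$ has order $m$, then $K_{W,h}P=P$ for all polynomials $P$ of
degree at most $m$.

The map $\sigma$ is constant on each of the $2^d$ cubes
$\Delta_{d,\eps}=\prod_i(\eps_i/2,(1+\eps_i)/2)$, $\eps\in\{0,1\}^d$. We denote
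the norm of $\Lp_r(\Delta_{d,\eps})$ by $\|\cdot\|_{r,\eps}$. For any bounded
function $H$ and any $r\geq1$, Minkowski's inequality gives
\begin{equation}\label{eq:young}
  \Big\|\int_{\Delta_d}H(u)\,g(\cdot-\sigma(\cdot)hu)\D u\Big\|_{r,\eps}
  \leq\|H\|_1\|g\|_r .
\end{equation}
In particular, $\|K_{W,h}g\|_p\leq2^d\|W\|_1\|g\|_p$.

\subsection{Functional classes and bias}

Derivatives are understood in the weak sense. As in BEK, $\ms$ is the largest
integer \emph{strictly} below $s$, while $[s]$ is the usual integer part. For
$s>0$, a cube $Q\subseteq\Delta_d$ and an integer $0\leq j\leq\ms$, put
\[
  |g|_{j,Q}^p=\sum_{|\alpha|=j}\int_Q|D^\alpha g|^p,
  \qquad
  |g|_{s,Q}^p=\sum_{|\alpha|=\ms}\int_Q\int_Q
  \frac{|D^\alpha g(x)-D^\alpha g(y)|^p}{|x-y|^{d+p(s-\ms)}}\D x\D y .
\]
The two notations do not conflict, since $j<s$. We omit $Q$ when $Q=\Delta_d$.

\begin{definition}
For $s,L>0$, the isotropic ball $\tilde\Sob_{s,p}(L)$ consists of the functions
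$g$ such that $D^\alpha g\in\Lp_p(\Delta_d)$ for $|\alpha|\leq\ms$, and
$|g|_s\leq L$.
\end{definition}

\begin{definition}
For $s\in(0,\infty)^d$ and $L>0$, the anisotropic ball $\Sob_{s,p}(L)$ consists
of the functions $g\in\Lp_p(\Delta_d)$ such that
$g_i=D_i^{\lfloor s_i\rfloor}g\in\Lp_p(\Delta_d)$ for all $i$, and
\[
  \sum_{i=1}^d\bigg(\int_{\Delta_d}\int_0^1
  \frac{|g_i(x)-g_i(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_d)|^p}
       {|x_i-y|^{1+p(s_i-\lfloor s_i\rfloor)}}\D y\D x\bigg)^{1/p}\leq L .
\]
We set $\bar s=(\sum_i1/s_i)^{-1}$.
\end{definition}

All the bias bounds of the paper come from the next statement.

\begin{proposition}\label{prop:bias}
Let $g\in\tilde\Sob_{s,p}(L)$. The following hold with a constant $C$ that
depends only on $d$, $p$ and $s$.
\begin{enumerate}
\item[(i)] For every integer $0\leq j\leq\ms$, we have
$|g|_j\leq C(\|g\|_1+|g|_s)$.
\item[(ii)] Let $\gamma\in\{1,\dots,\ms\}\cup\{s\}$, and let every $W_i$ have
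order $\lfloor\gamma\rfloor$. If $h=(\eta,\dots,\eta)$ with $0<\eta<1/2$, then
$\|K_{W,h}g-g\|_p\leq C\|W\|_1\,\eta^\gamma|g|_\gamma$.
\end{enumerate}
\end{proposition}

\section{Statistical procedures}\label{sec:procedures}

The procedures of this section are exactly those of BEK.

\subsection{Bandwidths and kernels}

Fix $c>0$ and let
\[
  \mathcal H_n=\big\{h\in(0,e^{-\sqrt{\log n}}]^d: nV_h\geq(\log n)^c\big\}.
\]
Let $(\varphi_j)_{j\geq0}$ be the orthonormal Legendre polynomials on $[0,1]$,
and let $w_m=\sum_{j=0}^m\varphi_j(0)\varphi_j$ on $[0,1]$. Orthonormality gives
$\int w_mP=P(0)$ whenever $\deg P\leq m$, so $w_m\in\cW$ has order $m$. The
classical bound $|\varphi_j|\leq\sqrt{2j+1}$ gives
\begin{equation}\label{eq:wm}
  \|w_m\|_\infty\leq(m+1)^2 .
\end{equation}

\subsection{The two families}

The \emph{isotropic} family is indexed by integers $\ell\geq1$, with
\[
  h(\ell)=(e^{-\ell},\dots,e^{-\ell}),\qquad
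  m(\ell)=\Big[\frac{\log n}{2\ell}+\frac12\Big],\qquad
  W(\ell)=(w_{m(\ell)},\dots,w_{m(\ell)}).
\]
The \emph{anisotropic} family is indexed by $\ell\in\N^d$, with
$h(\ell)=(e^{-\ell_1},\dots,e^{-\ell_d})$ and $W(\ell)=W^\circ$ for a fixed
$W^\circ\in\cW^d$.

In each case, $\cL$ is the set of indices such that $h(\ell)\in\mathcal H_n$. We
write $\cL_\iso$ or $\cL_\ani$ when the case matters. The set $\cL$ is stable
under the coordinatewise minimum $\wedge$. We abbreviate
\[
  \hat f_\ell=\tilde f_{W(\ell),h(\ell)},\qquad
  f_\ell=\E\hat f_\ell,\qquad V_\ell=V_{h(\ell)} .
\]

\subsection{Selection rule}

Let $C_p^*=14.7\,p/\log p$ for $p>2$, and define
\[
  \hat\Lambda_\eps(\ell)=\Big\|\frac{V_\ell}{n}\sum_{j=1}^n
  \cK^2_{W(\ell),h(\ell)}(\cdot,X_j)\Big\|_{p/2,\eps}^{1/2},
  \quad
  \hat\Gamma_\eps(\ell)=
  \begin{cases}
    2^{-\frac{d(2-p)}{2p}}\|W(\ell)\|_2,&p\leq2,\\[2pt]
    C_p^*\big(\hat\Lambda_\eps(\ell)+2\|W(\ell)\|_p\big),&p>2 .
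  \end{cases}
\]
Given $\tau>0$, the majorant and the bias proxy are
\[
  U_\ell=\frac{1+\tau}{\sqrt{nV_\ell}}\sum_{\eps}\hat\Gamma_\eps(\ell),
  \qquad
  \hat B(\ell)=\max_{\ell'\in\cL}
  \big\{\|\hat f_{\ell\wedge\ell'}-\hat f_{\ell'}\|_p
        -U_{\ell'}-U_{\ell\wedge\ell'}\big\}_+ .
\]
(In the notation of BEK, $U_\ell=(1+\tau)\widehat M_p(\ell)$.) The final
estimator is $\hat f=\hat f_{\hat\ell}$, where $\hat\ell$ minimizes
$\hat B(\ell)+U_\ell$ over $\cL$. It is denoted by $\hat f^\iso$ or
$\hat f^\ani$ according to the family.

\section{Results}\label{sec:results}

The theorems are numbered as in BEK. The parameters $d$ and $c$ are fixed, and
constants may depend on them. The sample size $n\geq2$ is such that $\cL$ is not
empty. A supremum over a ball runs over the densities in that ball. We begin
with the anisotropic procedure.

\begin{theorem}\label{thm:oracle-ani}
If $\|f\|_p\leq F$, then, with $C$ depending only on $F,W^\circ,p,q,\tau$,
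\[
  \risk(\hat f^\ani,f)\leq C\min_{\ell\in\cL_\ani}
  \Big\{\|f_\ell-f\|_p
  +\max_{\ell'\in\cL_\ani}\|f_{\ell'}-f_{\ell\wedge\ell'}\|_p
  +\frac1{\sqrt{nV_\ell}}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:ani}
Suppose that $W_i^\circ$ has order $M_i$ for each $i$. For all
$s\in\prod_i(0,M_i+1]$ and $L>0$,
\[
  \limsup_{n\to\infty}\;n^{\frac{\bar s}{2\bar s+1}}
  \sup_{f\in\Sob_{s,p}(L)}\risk(\hat f^\ani,f)<\infty .
\]
If none of the $s_i$ is an integer, then, with $\tilde f$ ranging over all
estimators,
\[
  \liminf_{n\to\infty}\;n^{\frac{\bar s}{2\bar s+1}}
  \inf_{\tilde f}\sup_{f\in\Sob_{s,p}(L)}\risk(\tilde f,f)>0 .
\]
\end{theorem}

For the isotropic procedure the smoothness is unrestricted.

\begin{theorem}\label{thm:oracle-iso}
If $\|f\|_p\leq F$, then, with $C$ depending only on $F,p,q,\tau$,
\[
  \risk(\hat f^\iso,f)\leq C\min_{\ell\in\cL_\iso}
  \Big\{\max_{\ell'\in\cL_\iso,\,\ell'\geq\ell}\|f_{\ell'}-f\|_p
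  +\frac{\|W(\ell)\|_{p\vee2}}{\sqrt{nV_\ell}}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:iso}
For all $s>0$ and $L>0$,
\[
  \limsup_{n\to\infty}\;n^{\frac{s}{2s+d}}
  \sup_{f\in\tilde\Sob_{s,p}(L)}\risk(\hat f^\iso,f)<\infty .
\]
If $s$ is not an integer, then
\[
  \liminf_{n\to\infty}\;n^{\frac{s}{2s+d}}
  \inf_{\tilde f}\sup_{f\in\tilde\Sob_{s,p}(L)}\risk(\tilde f,f)>0 .
\]
\end{theorem}

\begin{remark}
BEK assume $\|f\|_\infty\leq F$ in Theorems~\ref{thm:oracle-ani}
and~\ref{thm:oracle-iso}, which implies our assumption. The difference matters
for Theorems~\ref{thm:ani} and~\ref{thm:iso}, which are stated over whole balls.
Indeed, $\tilde\Sob_{s,p}(L)$ contains unbounded densities for non-integer
$s<d/p$, whereas its densities are always uniformly bounded in $\Lp_p$.
Oracle inequalities without a sup-norm bound were obtained by \citet{LW17} for a
different, pointwise, selection rule.

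In the arXiv version of BEK, the lower bound of Theorem~\ref{thm:iso} is printed
with the exponent $s/(2s+1)$. The form above matches the upper bound and implies
the printed one.
\end{remark}

\section{Proofs}\label{sec:proofs}

For a real random variable $Y$, let $\mom Yr=(\E|Y|^r)^{1/r}$. The letter $C$
denotes a constant that may change from line to line. It depends only on the
parameters allowed in the statement being proved and on the moment orders in use.

We use two scalar moment inequalities. The first is that of \citet{Ros70}: for
independent variables $Y_j$,
\begin{align}
  \E\Big|\sum_jY_j\Big|^r
  &\leq(C_r^*)^r\Big\{\Big(\sum_j\E Y_j^2\Big)^{r/2}+\sum_j\E|Y_j|^r\Big\}
  &&\text{if }\E Y_j=0,\ r>2,\label{eq:R1}\\
  \E\Big(\sum_jY_j\Big)^r
  &\leq C_r\Big\{\Big(\sum_j\E Y_j\Big)^r+\sum_j\E Y_j^r\Big\}
  &&\text{if }Y_j\geq0,\ r\geq1.\label{eq:R2}
\end{align}
The constant $C_r^*=14.7\,r/\log r$, which enters the definition of the
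estimator, comes from \citet{JSZ}. The second is that of \citet{Bur73}, combined
with Minkowski's inequality: for martingale differences $D_j$ and $k\geq2$,
\begin{equation}\label{eq:B}
  \Big\|\sum_jD_j\Big\|_{(k)}^2\leq C_k\sum_j\mom{D_j}k^2 .
\end{equation}

The risk will be expressed through the two quantities
\[
  B(\ell)=\max_{\ell'\in\cL}\|f_{\ell'}-f_{\ell\wedge\ell'}\|_p,
  \qquad
  \zeta=\max_{\ell\in\cL}\big\{\|\hat f_\ell-f_\ell\|_p-U_\ell\big\}_+ .
\]

\begin{proposition}[Anisotropic bias]\label{prop:ani}
Let $W^\circ$, $s$ and $L$ be as in the first part of Theorem~\ref{thm:ani}.
There is a constant $C$, depending only on $W^\circ,s,p,L$, such that for every
density $f\in\Sob_{s,p}(L)$ and every $\ell\in\cL_\ani$,
\[
  \|f\|_p\leq C,\qquad
  \|f_\ell-f\|_p+B(\ell)\leq C\sum_{i=1}^de^{-\ell_is_i}.
\]
\end{proposition}

\begin{proposition}[Majorant]\label{prop:majorant}
Let $n\geq3$ and $\|f\|_p\leq F$. For both families and every $\ell\in\cL$,
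\[
  \mom\zeta q+\mom{U_\ell}q\leq C\,\frac{\|W(\ell)\|_{p\vee2}}{\sqrt{nV_\ell}},
\]
where $C$ depends only on $F,p,q,\tau$, and on $W^\circ$ in the anisotropic case.
\end{proposition}

The propositions rest on two lemmas, whose proofs close the paper.

\begin{lemma}[Leave one out]\label{lem:loo}
Let $\Omega\subseteq\Delta_d$ be a cube, and let $a$ and $g$ be bounded
measurable functions on $\Omega$ and $\Omega\times\Delta_d$. Suppose that
$|g|\leq b$, and that $\int_\Omega|g(t,x)|\D t\leq\beta$ for all $x$. For
$r\geq1$, put
\[
  Y(t)=a(t)+\sum_{j=1}^ng(t,X_j),\qquad T=\int_\Omega|Y(t)|^r\D t .
\]
Then, for every $k\geq2$,
\[
  \mom{T-\E T}k\leq C_{r,k}\,\sqrt n\,\beta\,
  \Big(b+\sup_{t\in\Omega}\mom{Y(t)}{kr}\Big)^{r-1}.
\]
\end{lemma}

\begin{lemma}[Polynomial approximation]\label{lem:poly}
Let $g\in\tilde\Sob_{s,p}(L)$ and $\gamma\in\{1,\dots,\ms\}\cup\{s\}$. For every
cube $Q\subseteq\Delta_d$ of side $\delta$, there is a polynomial $P_Q$ of
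degree at most $\lfloor\gamma\rfloor$ such that
\[
  |g-P_Q|_{j,Q}\leq C_{d,p,s}\,\delta^{\gamma-j}|g|_{\gamma,Q},
  \qquad 0\leq j\leq\lfloor\gamma\rfloor .
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:bias}}

(i) Apply Lemma~\ref{lem:poly} with $Q=\Delta_d$ and $\gamma=s$. It gives
$|g-P_Q|_j\leq C|g|_s$ for $0\leq j\leq\ms$, and in particular
$\|P_Q\|_1\leq\|g\|_1+C|g|_s$. Polynomials of degree at most $\ms$ form a
finite-dimensional space, so $|P_Q|_j\leq C\|P_Q\|_1$. The claim follows.
\citep[For a similar use of the unit mass of a density, see][]{BK26}.

(ii) Let $J=[1/\eta]\geq2$, so that $\eta\leq1/J\leq2\eta$. Consider the cubes
$Q=\prod_i[\nu_i/J,(\nu_i+2)/J]$ with integers $0\leq\nu_i\leq J-2$. Every
window lies in one of them, and almost every point lies in at most $2^d$ of
them. Write $K=K_{W,h}$ and $g_Q=(g-P_Q)\mathbf 1_Q$. Since $KP_Q=P_Q$, we have
$(Kg-g)(t)=(Kg_Q-g_Q)(t)$ whenever the window of $t$ lies in $Q$. By
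\eqref{eq:young} and Lemma~\ref{lem:poly},
\[
  \|Kg-g\|_p^p\leq\sum_Q\|Kg_Q-g_Q\|_p^p
  \leq C\|W\|_1^p\,\eta^{\gamma p}\sum_Q|g|_{\gamma,Q}^p
  \leq C\|W\|_1^p\,\eta^{\gamma p}|g|_\gamma^p .\qquad\qed
\]

\subsection{Proof of Proposition~\ref{prop:ani}}

Let $K_{i,\eta}$ be the univariate operator $K_{W_i^\circ,\eta}$ acting on the
$i$-th variable, and let $K_{i,0}$ be the identity. These operators are
uniformly bounded on $\Lp_p$, they commute for distinct $i$, and
$K_{W^\circ,h}=\prod_iK_{i,h_i}$. The restriction of $f$ to almost every line
parallel to the $i$-th axis lies in a univariate ball of smoothness $s_i$, and
$\lfloor s_i\rfloor\leq M_i$. Apply Proposition~\ref{prop:bias}(ii) on each such
line with $\gamma=s_i$, and integrate the $p$-th powers. This gives
$\|K_{i,\eta}f-f\|_p\leq C\eta^{s_i}$. Changing one factor at a time, we obtain
for $h,h'\in[0,1/2)^d$
\[
  \Big\|\prod_iK_{i,h_i}f-\prod_iK_{i,h_i'}f\Big\|_p
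  \leq C\sum_i\|K_{i,h_i}f-K_{i,h_i'}f\|_p
  \leq C\sum_{i:\,h_i\neq h_i'}(h_i\vee h_i')^{s_i}.
\]
The choice $(h,h')=(h(\ell),0)$ bounds $\|f_\ell-f\|_p$. The choice
$(h(\ell'),h(\ell\wedge\ell'))$ bounds $B(\ell)$, because these two vectors
differ only in coordinates where both are at most $e^{-\ell_i}$. Finally,
$h=(1/4,\dots,1/4)$ and $h'=0$ give
$\|f\|_p\leq C+\|K_{W^\circ,h}f\|_\infty\leq C+4^d\|W^\circ\|_\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:majorant}}\label{sec:majorant}

Fix $\ell$ and $\eps$. Write $W=W(\ell)$, $h=h(\ell)$, $V=V_\ell$, $N=nV$,
$A=\|W\|_\infty$ and $\hat\Gamma=\hat\Gamma_\eps(\ell)$. The definition of
$\mathcal H_n$ and \eqref{eq:wm} show that
\begin{equation}\label{eq:grid}
  N\geq1,\qquad V\leq e^{-\sqrt{\log n}},\qquad
  A\leq C(\log n)^{2d},\qquad \#\cL\leq(\log n)^d .
\end{equation}
Let $\kappa=V\cK_{W,h}$, so that $|\kappa|\leq A$. For $t\in\Delta_{d,\eps}$, put
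\[
  \xi(t)=\frac1{\sqrt N}\sum_{j=1}^n\big(\kappa(t,X_j)-\E\kappa(t,X_j)\big),
  \qquad
  v(t)=\frac1N\sum_{j=1}^n\kappa(t,X_j)^2 .
\]
Then $\hat f_\ell-f_\ell=\xi/\sqrt N$ on $\Delta_{d,\eps}$. We compare the two
integrals
\[
  S=\int_{\Delta_{d,\eps}}|\xi|^p,
  \qquad
  T=\int_{\Delta_{d,\eps}}v^{p/2}=\hat\Lambda_\eps(\ell)^p,
\]
the second of which is needed only for $p>2$.

\paragraph{Step 1. Pointwise moments.}
For $r\geq2$, let
\[
  \mu_r(t)=\frac1V\E|\kappa(t,X_1)|^r
  =\int_{\Delta_d}|W(u)|^rf(t-\sigma(t)hu)\D u .
\]
By \eqref{eq:young} and H\"older's inequality,
\begin{equation}\label{eq:mu}
  \|\mu_r\|_{1,\eps}\leq\|W\|_r^r,\qquad
  \|\mu_r\|_{p,\eps}\leq F\|W\|_r^r,\qquad
  \sup_t\mu_r(t)\leq FA^rV^{-1/p}.
\end{equation}
At each $t$ we have $\E\xi^2\leq\mu_2=\E v$. Since $N^{1-r/2}\leq1$,
inequalities \eqref{eq:R1} and \eqref{eq:R2} give, for $r>2$,
\begin{equation}\label{eq:point}
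  \E|\xi|^r\leq(C_r^*)^r\big(\mu_2^{r/2}+2^r\mu_r\big),
  \qquad
  \E v^{r/2}\leq C\big(\mu_2^{r/2}+\mu_r\big).
\end{equation}
With the last bound in \eqref{eq:mu}, it follows that for every $r\geq1$
\begin{equation}\label{eq:sup}
  \sup_t\mom{\xi(t)}r\leq CAV^{-1/(2p)},
  \qquad
  \sup_t\mom{v(t)}r\leq CA^2V^{-1/p}.
\end{equation}

\paragraph{Step 2. Fluctuations.}
For each $x$, the function $\kappa(\cdot,x)$ vanishes on $\Delta_{d,\eps}$
outside a box of volume $V$. So Lemma~\ref{lem:loo} applies to $S$ with
$g=\kappa/\sqrt N$, $r=p$, $b=A$ and $\sqrt n\beta=A\sqrt V$. For $p>2$ it
applies to $T$ with $g=\kappa^2/N$, $r=p/2$, $b=A^2$ and
$\sqrt n\beta=A^2/\sqrt n\leq A^2\sqrt V$. Taking $k=2pq$ and using
\eqref{eq:sup}, we get
\begin{align}
  \mom{S-\E S}k&\leq CA\sqrt V\,\big(AV^{-1/(2p)}\big)^{p-1}
  =CA^pV^{1/(2p)},\label{eq:S}\\
  \mom{T-\E T}k&\leq CA^2\sqrt V\,\big(A^2V^{-1/p}\big)^{p/2-1}
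  =CA^pV^{1/p}.\label{eq:T}
\end{align}

\paragraph{Step 3. Means.}
Let $G=\hat\Gamma^p$ if $p\leq2$, and $G=(C_p^*)^p(T+2^p\|W\|_p^p)$ if $p>2$. In
both cases $G\leq\hat\Gamma^p$. Moreover $\E S\leq\E G$. Indeed, for $p\leq2$,
H\"older's inequality and \eqref{eq:mu} give
\[
  \E S\leq\int_{\Delta_{d,\eps}}\mu_2^{p/2}\leq2^{-d(1-p/2)}\|W\|_2^p=G .
\]
For $p>2$, integrate the first bound of \eqref{eq:point} with $r=p$, and use
$\mu_2^{p/2}=(\E v)^{p/2}\leq\E v^{p/2}$ and $\|\mu_p\|_{1,\eps}\leq\|W\|_p^p$.

Hence $Z=S-G$ satisfies $Z_+\leq|Z-\E Z|$, and \eqref{eq:S} and \eqref{eq:T}
yield
\begin{equation}\label{eq:Z}
  \mom{Z_+}k\leq CA^pV^{1/(2p)} .
\end{equation}

\paragraph{Step 4. Control of $\zeta$.}
Suppose that $S^{1/p}>(1+\tau)\hat\Gamma$. Then $Z\geq(1-(1+\tau)^{-p})S$. Also
$S^{1/p}\geq\hat\Gamma\geq2^{-d}$, so that $S^{1/p}\leq CS^p\leq CZ^p$. We have
thus shown that, for every sample,
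\[
  \big\{S^{1/p}-(1+\tau)\hat\Gamma\big\}_+\leq CZ_+^p .
\]
By \eqref{eq:Z}, the left-hand side has $\|\cdot\|_{(q)}$-norm at most
$CA^{p^2}\sqrt V$. Divide by $\sqrt N$ and sum over $\eps$ to obtain
\[
  \mom{\big\{\|\hat f_\ell-f_\ell\|_p-U_\ell\big\}_+}q\leq CA^{p^2}n^{-1/2}.
\]
Now sum over $\cL$. By \eqref{eq:grid}, for every $\ell\in\cL$,
\[
  \mom\zeta q\leq\frac{C(\log n)^{d+2dp^2}}{\sqrt n}
  \leq\frac{Ce^{\frac12\sqrt{\log n}}}{\sqrt n}
  \leq\frac C{\sqrt{nV_\ell}} .
\]

\paragraph{Step 5. Control of $U_\ell$.}
It remains to check that $\|\hat\Gamma\|_{(q)}\leq C\|W\|_{p\vee2}$, which is
clear for $p\leq2$. For $p>2$, \eqref{eq:point} and \eqref{eq:mu} give
$\E T\leq C(F^{p/2}\|W\|_2^p+\|W\|_p^p)\leq C\|W\|_p^p$. By \eqref{eq:grid}, the
right-hand side of \eqref{eq:T} is bounded. Hence
$\|\hat\Lambda_\eps(\ell)\|_{(q)}\leq\mom Tk^{1/p}\leq C\|W\|_p$. \qed

\subsection{Proof of Theorems~\ref{thm:oracle-ani} and~\ref{thm:oracle-iso}}

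If $n=2$, then $V_\ell\geq(\log2)^c/2$, so all the estimators are bounded by a
constant, while the expressions in braces are at least $2^{-1/2}$. We may
therefore assume $n\geq3$.

Fix $\ell\in\cL$. The triangle inequality gives $\hat B(\ell)\leq B(\ell)+2\zeta$.
By the definition of $\hat\ell$,
\begin{equation}\label{eq:min}
  \hat B(\hat\ell)+U_{\hat\ell}\leq\hat B(\ell)+U_\ell\leq B(\ell)+2\zeta+U_\ell .
\end{equation}
Passing through $\hat f_{\ell\wedge\hat\ell}$ and using the definition of
$\hat B$, we find
\[
  \|\hat f_{\hat\ell}-\hat f_\ell\|_p
  \leq\big(\hat B(\ell)+U_{\hat\ell}+U_{\ell\wedge\hat\ell}\big)
     +\big(\hat B(\hat\ell)+U_\ell+U_{\ell\wedge\hat\ell}\big).
\]
Since $\|\hat f_\ell-f_\ell\|_p\leq\zeta+U_\ell$, it follows from \eqref{eq:min}
that
\begin{equation}\label{eq:path}
  \|\hat f-f\|_p\leq\|f_\ell-f\|_p+2B(\ell)+5\zeta+3U_\ell+2U_{\ell\wedge\hat\ell}.
\end{equation}

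In the anisotropic case, $U_{\ell\wedge\hat\ell}\leq\sum_{\ell'\leq\ell}U_{\ell'}$,
where $\ell'\in\cL$ and the order is coordinatewise. Summing geometric series
gives $\sum_{\ell'\leq\ell}V_{\ell'}^{-1/2}\leq(1-e^{-1/2})^{-d}V_\ell^{-1/2}$.

In the isotropic case, $\ell\wedge\hat\ell$ equals $\ell$ or $\hat\ell$, so
$U_{\ell\wedge\hat\ell}\leq B(\ell)+2\zeta+U_\ell$ by \eqref{eq:min}. Moreover
$B(\ell)\leq2\max_{\ell'\geq\ell}\|f_{\ell'}-f\|_p$.

In both cases, take the $\|\cdot\|_{(q)}$-norm in \eqref{eq:path} and apply
Proposition~\ref{prop:majorant}. \qed

\subsection{Proof of Theorems~\ref{thm:ani} and~\ref{thm:iso}}

In the isotropic case, set $s_1=\dots=s_d=s$, so that $\bar s=s/d$. In both
cases the claimed rate is then
\[
  \rho=n^{-\bar s/(2\bar s+1)},\qquad\text{which satisfies}\qquad
  n\rho^{2+1/\bar s}=1 .
\]

\paragraph{Upper bounds.}
Take $\ell_i=[s_i^{-1}\log(1/\rho)]$. In the isotropic case this is the single
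index $\ell=[\log n/(2s+d)]$. Then $e^{-\ell_is_i}\leq C\rho$ and
$nV_\ell\geq\rho^{-2}$, and $\ell\in\cL$ for $n$ large. The upper bound of
Theorem~\ref{thm:ani} now follows from Theorem~\ref{thm:oracle-ani} and
Proposition~\ref{prop:ani}.

Let $f\in\tilde\Sob_{s,p}(L)$ be a density. By Proposition~\ref{prop:bias}(i),
$\|f\|_p$ and all the seminorms $|f|_\gamma$ are bounded uniformly in $f$. For
$n$ large and $\ell'\geq\ell$ we have $m(\ell')\leq2s+d+1$, so
$\|W(\ell')\|_\infty\leq C$ by \eqref{eq:wm}. Apply
Proposition~\ref{prop:bias}(ii) with $\gamma=\min(s,m(\ell')+1)$. Since
$m(\ell')+1\geq\log n/(2\ell')$, we get
\[
  \|f_{\ell'}-f\|_p\leq Ce^{-\ell'\gamma}
  \leq C\big(e^{-\ell s}+n^{-1/2}\big)\leq C\rho .
\]
Theorem~\ref{thm:oracle-iso} gives the upper bound of Theorem~\ref{thm:iso}.

\paragraph{Lower bounds.}
Fix a nonzero smooth function $\psi$ with compact support in $(0,1)^d$, such
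that $\int\psi=0$ and $|\psi|\leq1$. Let $J_i=\lceil\rho^{-1/s_i}\rceil$, and cut
$\Delta_d$ into boxes $Q$ with sides $1/J_1,\dots,1/J_d$. Their common volume
$V$ satisfies $\rho^2V\leq1/n$. Let $\psi_Q$ be the copy of $\psi$ rescaled to
$Q$. For $0<a\leq1/2$ and signs $\omega_Q=\pm1$, define the densities
\[
  f_\omega=1+a\rho\sum_Q\omega_Q\psi_Q .
\]

We first check that they lie in the ball. Let $g$ be one of the derivatives of
$f_\omega$ of order $\lfloor s_i\rfloor$ that appear in the seminorm. The bumps
are smooth and have disjoint supports, so
\[
  |g(x)-g(y)|\leq Ca\rho J_i^{\lfloor s_i\rfloor}\min(1,J_i|x-y|).
\]
This holds for all $x,y$ in the isotropic case, and for $x-y$ parallel to the
$i$-th axis in the anisotropic case. Since
$\theta=s_i-\lfloor s_i\rfloor\in(0,1)$, scaling gives, for $\nu\in\{1,d\}$,
\[
  \int_{\R^\nu}\frac{\min(1,J_i|z|)^p}{|z|^{\nu+p\theta}}\D z=CJ_i^{p\theta}.
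\]
Each seminorm is therefore at most $Ca\rho J_i^{s_i}\leq Ca$. We fix $a$,
independently of $n$, so small that every $f_\omega$ lies in the ball of radius
$L$.

Now let $\omega$ and $\omega'$ differ only at $Q$. Then
\[
  \int\sqrt{f_\omega f_{\omega'}}
  =1-V+\int_Q\sqrt{1-a^2\rho^2\psi_Q^2}\geq1-a^2\rho^2V\geq1-\frac1{4n}.
\]
By Le Cam's inequality \citep[Lemma~2.3]{Tsy09},
\[
  \int\min\big(f_\omega^{\otimes n},f_{\omega'}^{\otimes n}\big)
  \geq\frac12\Big(\int\sqrt{f_\omega f_{\omega'}}\Big)^{2n}\geq\frac14 .
\]
Since $\int_Q|f_\omega-f_{\omega'}|=2a\rho V\|\psi\|_1$, every estimator
$\tilde f$ satisfies
\[
  \E_\omega\int_Q|\tilde f-f_\omega|+\E_{\omega'}\int_Q|\tilde f-f_{\omega'}|
  \geq\tfrac12a\rho V\|\psi\|_1 .
\]
Average over $\omega$ and sum over the $1/V$ boxes. This gives
\[
  \max_\omega\risk(\tilde f,f_\omega)
  \geq\max_\omega\E_\omega\|\tilde f-f_\omega\|_1
  \geq\tfrac14a\|\psi\|_1\,\rho .\qquad\qed
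\]

\subsection{Proof of Lemma~\ref{lem:loo}}

Let $Y_j(t)=Y(t)-g(t,X_j)$ and $T_j=\int_\Omega|Y_j|^r$. Both are independent of
$X_j$. By the mean value theorem,
\[
  |T-T_j|\leq r\int_\Omega|g(t,X_j)|\,\big(|Y_j(t)|+b\big)^{r-1}\D t .
\]
Condition on $X_j$ and apply Minkowski's integral inequality. Since
$k(r-1)\leq kr$ and $|Y_j|\leq|Y|+b$, we obtain
\[
  \mom{T-T_j}k\leq r\beta\sup_t\mom{(|Y_j(t)|+b)^{r-1}}k
  \leq r\beta\Big(2b+\sup_t\mom{Y(t)}{kr}\Big)^{r-1}.
\]
Let $\E_j$ be the conditional expectation given $X_1,\dots,X_j$. Then
$T-\E T=\sum_jD_j$ with $D_j=\E_jT-\E_{j-1}T$. As $\E_jT_j=\E_{j-1}T_j$, we have
$D_j=(\E_j-\E_{j-1})(T-T_j)$, and so $\mom{D_j}k\leq2\mom{T-T_j}k$. The lemma
follows from \eqref{eq:B}. \qed

\subsection{Proof of Lemma~\ref{lem:poly}}

Let $m=\lfloor\gamma\rfloor$. Choose $P_Q$ of degree at most $m$ such that
$\int_QD^\alpha(g-P_Q)=0$ for all $|\alpha|\leq m$. This is a triangular linear
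system in its coefficients. Poincar\'e's inequality states that
$\|u\|_{\Lp_p(Q)}\leq C\delta|u|_{1,Q}$ when $\int_Qu=0$. Applied to the
functions $D^\alpha(g-P_Q)$, it gives
$|g-P_Q|_{j,Q}\leq C\delta|g-P_Q|_{j+1,Q}$ for $j<m$. It thus suffices to treat
$j=m$.

For $|\alpha|=m$, the function $D^\alpha(g-P_Q)$ is $D^\alpha g$ minus its mean
over $Q$. If $\gamma=m+1\leq\ms$, one more use of Poincar\'e's inequality
concludes. If $\gamma=s$, Jensen's inequality and $|x-y|\leq\sqrt d\,\delta$ give
\[
  |g-P_Q|_{m,Q}^p\leq\delta^{-d}\sum_{|\alpha|=m}\int_Q\int_Q
  |D^\alpha g(x)-D^\alpha g(y)|^p\D x\D y
  \leq C\delta^{p(s-m)}|g|_{s,Q}^p .\qquad\qed
\]

\end{document}
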